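# A one-page proof that Ilik's logic for double-negation shift is constructive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilik extended minimal predicate logic with the control operators shift and reset. He proved that the resulting logic MQC⁺ derives double-negation shift and keeps the disjunction and existence properties. His proof uses subject reduction, progress, and an external termination theorem for delimited control. We prove the full theorem with a truth-table check and one induction on derivations. The proof uses no proof terms, reductions or translations, and relies on no cited result. We then show that the same argument gives Ilik's normalisation theorem and extends to several delimiters.

## 1. The theorem

Formulas of a first-order language are built from atoms by ∧, ∨, ⇒, ∀ and ∃. We identify formulas that differ only in the names of bound variables, and substitution avoids capture. A **Σ-formula** is a formula containing neither ⇒ nor ∀.

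Fix a closed Σ-formula T, and write ¬A for A ⇒ T. Taking T closed follows [8]; any fixed parameters of T count as constants. Section 5.1 also covers open T.

The system MQC⁺ [6] has *plain* sequents $\Gamma\vdash A$ and *annotated* sequents $\Gamma\vdash_T A$. Its **ordinary rules** are those of minimal natural deduction: assumption, and introduction and elimination for ∧, ∨, ⇒, ∀ and ∃, with the usual eigenvariable conditions. In each use of an ordinary rule, the sequents are all plain or all annotated. There are two further rules, where $\vdash_\diamond$ is either turnstile:

$$
\frac{\Gamma\vdash_T T}{\Gamma\vdash_\diamond T}\ (\text{reset})
\qquad\qquad
\frac{\Gamma,\neg A\vdash_T T}{\Gamma\vdash_T A}\ (\text{shift}).
$$

A formula A is a **theorem** if the plain sequent ⊢ A is derivable.

**Theorem 1 (Ilik [6]).** *For every T, the following hold in MQC⁺.*

- **(a) Double-negation shift.** *All formulas ∀x¬¬A ⇒ ¬¬∀xA and (B ⇒ ¬¬A) ⇒ ¬¬(B ⇒ A) are theorems.*
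- **(b) Disjunction property.** *If A ∨ B is a theorem, then A or B is a theorem.*
- **(c) Existence property.** *If ∃xA is a theorem, then A[t/x] is a theorem for some term t. If ∃xA is closed and the language has a constant, then t can be chosen closed.*

The two provisos for a closed witness are implicit in [6]. Without a constant there is no closed term, and an open theorem such as ∃x(P(y) ⇒ P(x)) can need an open witness.

## 2. Previous proofs and what is new

Part (a) is a short derivation. The work lies in (b) and (c), for which the closest previous results are these.

- **Ilik [6]** proves the full theorem through a calculus of proof terms. He establishes annotation weakening, substitution, decomposition, annotation strengthening, subject reduction and progress. He then imports termination from Asai and Kameyama [2]. This is the only earlier proof of the full theorem that I know.
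- **Ilik [7]** gives a second proof of (b), for the propositional {⇒, ∨}-fragment with atomic T. It uses normalisation by evaluation in Kripke models with continuations.
- **Aschieri and Manighetti [3, §2]** simplify Herbelin's analogous theorem [5] for Markov's principle. They observe that the premise of that principle fails when all predicates are empty, so the principle plays no part in computing witnesses. Their proof uses strong normalisation of intuitionistic natural deduction and an analysis of normal forms. It does not treat shift or double-negation shift.
- For intuitionistic logic with the usual ⊥, the double-negation shift axioms are Harrop formulas, so the results of **Harrop [4]** and **Kleene [9]** apply. This does not cover Theorem 1. When T contains ∨ or ∃, the formulas in (a) are not Harrop formulas.

**What is new** is a proof of the full Theorem 1 with no normalisation argument, either proved or cited. Its two ingredients are known: the empty interpretation, used as in [3], and Aczel's form [1] of Kleene's slash [9].

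The new step is to apply the slash to plain sequents only. A plain sequent can depend on shift only through a reset, and the empty interpretation shows that the induction never reaches a reset. So shift and reset need no constructive interpretation, and what remains is the standard slash argument for minimal logic.

Section 3 is the entire proof. Sections 4 and 5 are supplements on which it does not depend.

## 3. Proof of Theorem 1

**Lemma 1.** *No Σ-formula is a theorem.*

*Proof.* Give each formula a truth value by ignoring quantifiers, making all atoms false, and using the classical truth tables. Every Σ-formula is then false, including T. Call a sequent of either kind true if its conclusion is true or one of its hypotheses is false.

The ordinary rules preserve truth; the quantifier rules become repetitions or, for ∃E, a cut. Reset repeats its premise. If the conclusion of shift is false, then Γ is true and A is false. Hence ¬A is true, and the premise is false too. So every derivable sequent is true. ∎

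Let σ range over substitutions of terms for variables. We have:

> **(1)** If Γ ⊢ A and all formulas of Γσ are theorems, then Aσ is a theorem.

Indeed, discharge Γ by ⇒I, generalise by ∀I, instantiate by ∀E, and detach Γσ by ⇒E.

Define the **slashed** formulas by recursion on the number of logical symbols. Here t ranges over all terms, open or closed.

- No atom is slashed.
- B ∧ C is slashed iff both B and C are.
- B ∨ C is slashed iff B or C is.
- ∃xB is slashed iff some B[t/x] is.
- B ⇒ C is slashed iff it is a theorem and, if B is slashed, so is C.
- ∀xB is slashed iff it is a theorem and every B[t/x] is slashed.

Following these clauses and using ∧I, ∨I and ∃I, we get:

> **(2)** Every slashed formula is a theorem.

**Lemma 2.** *If the plain sequent Γ ⊢ A is derivable and all formulas of Γσ are slashed, then Aσ is slashed.*

*Proof.* Use induction on the derivation, for all σ at once. By (1) and (2), Aσ is a theorem.

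The last rule is not reset, since Aσ would then be a Σ-formula, contrary to Lemma 1. It is not shift, since the sequent is plain. So it is an ordinary rule, and its premises are plain.

Write σₜ for σ modified to send x to t. The instances of (∀xB)σ and of (∃xB)σ are exactly the formulas Bσₜ.

- **Assumption.** Aσ belongs to Γσ.
- **∧I, ∧E, ∨I, ⇒E, ∀E, ∃I.** Apply the induction hypothesis to the premises, then the clause for the connective or quantifier.
- **⇒I,** with A = B ⇒ C. We know that Aσ is a theorem. If Bσ is slashed, so is Cσ, by the induction hypothesis for Γ, B ⊢ C.
- **∀I,** with A = ∀xB. We know that Aσ is a theorem. Since x is not free in Γ, we have Γσₜ = Γσ. So every Bσₜ is slashed, by the induction hypothesis.
- **∨E,** with major premise B₁ ∨ B₂. By the induction hypothesis, some Bᵢσ is slashed. Apply the induction hypothesis to Γ, Bᵢ ⊢ A.
- **∃E,** with major premise ∃xB. By the induction hypothesis, some Bσₜ is slashed. Apply the induction hypothesis to Γ, B ⊢ A with σₜ. Since x is not free in Γ or A, we have Γσₜ = Γσ and Aσₜ = Aσ. ∎

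**Proof of (b) and (c).** By Lemma 2 with Γ empty and σ the identity, and by (2), *the theorems are exactly the slashed formulas*. The clauses for ∨ and ∃ now state (b) and the first sentence of (c). If ∃xA is closed, use (1) to replace the variables of the witness by a constant.

**Proof of (a).** Let Γ = {∀x¬¬A, ¬∀xA}. The rules ∀E and ⇒E give $\Gamma,\neg A\vdash_T T$. Then shift, ∀I, ⇒E and reset give, in turn,

$$
\Gamma\vdash_T A,\qquad \Gamma\vdash_T\forall xA,\qquad \Gamma\vdash_T T,\qquad \Gamma\vdash T.
$$

Discharge Γ to obtain the first formula. For the second, take Γ = {B ⇒ ¬¬A, ¬(B ⇒ A)}, start from $\Gamma,B,\neg A\vdash_T T$, and use ⇒I in place of ∀I. ∎

## 4. Supplement: normalisation

Ilik also shows that closed proofs evaluate to values, which display the disjunct or witness. We recover this by adding proof terms to the slash. That turns it into a computability predicate in the style of Tait [11]; see Smith [10] for this connection.

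The proof terms of [6] are as follows. Brackets mark discharged hypotheses.

| Rule | Premises | Conclusion |
|---|---|---|
| assumption | (a : A) ∈ Γ | a : A |
| ∧I | p : B₁ and q : B₂ | (p, q) : B₁ ∧ B₂ |
| ∧E | p : B₁ ∧ B₂ | πᵢp : Bᵢ |
| ∨I | p : Bᵢ | ιᵢp : B₁ ∨ B₂ |
| ∨E | p : B₁ ∨ B₂ and [aᵢ : Bᵢ] qᵢ : C for i = 1, 2 | case(p, a₁.q₁, a₂.q₂) : C |
| ⇒I | [a : B] p : C | λa.p : B ⇒ C |
| ⇒E | p : B ⇒ C and q : B | pq : C |
| ∀I | p : B | λx.p : ∀xB |
| ∀E | p : ∀xB | pt : B[t/x] |
| ∃I | p : B[t/x] | (t, p) : ∃xB |
| ∃E | p : ∃xB and [a : B] q : C | dest(p, x.a.q) : C |
| reset | p : T | #p : T |
| shift | [k : ¬A] p : T | 𝒮k.p : A |

Values and pure evaluation contexts are

> V ::= a ∣ (V, V) ∣ ιᵢV ∣ (t, V) ∣ λa.p ∣ λx.p
>
> P ::= [ ] ∣ (P, q) ∣ (V, P) ∣ ιᵢP ∣ (t, P) ∣ πᵢP ∣ Pq ∣ (λa.q)P ∣ Pt ∣ case(P, a₁.q₁, a₂.q₂) ∣ dest(P, x.a.q).

A **β-step** applies one of the following rules inside a pure context:

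- (λa.p)V → p[V/a]
- (λx.p)t → p[t/x]
- πᵢ(V₁, V₂) → Vᵢ
- case(ιᵢV, a₁.q₁, a₂.q₂) → qᵢ[V/aᵢ]
- dest((t, V), x.a.q) → q[t/x][V/a]

Ilik's reduction relation contains all β-steps. It also has rules for shift and reset and permits reduction under a reset, but we need none of these.

**Theorem 2.** *If ⊢ p : A, then p reduces by finitely many β-steps to a value V with ⊢ V : A.*

*Proof.* We first need the version of (1) with proof terms.

> **(3)** Suppose Γ ⊢ p : A, and θ assigns to each (a : B) ∈ Γ a value with ⊢ θ(a) : Bσ. Then ⊢ pσθ : Aσ.

To see this, rename bound variables and eigenvariables apart, and apply σ to the derivation. This leaves T unchanged. Remove the hypotheses of Γ, and replace each leaf that used one of them, say a, by the derivation of θ(a). Add the leaf's remaining hypotheses and its annotation, if any, throughout the inserted derivation. Every rule remains correct, because reset allows either turnstile in its conclusion.

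Now define sets R(A) of values by recursion on A. Write p ⊩ A when p reduces by zero or more β-steps to a member of R(A).

- R(A) is empty for atomic A.
- R(B ∧ C) consists of the pairs (V, W) with V ∈ R(B) and W ∈ R(C).
- R(B₁ ∨ B₂) consists of the ιᵢV with V ∈ R(Bᵢ).
- R(∃xB) consists of the (t, V) with V ∈ R(B[t/x]).
- R(B ⇒ C) consists of the λa.q such that ⊢ λa.q : B ⇒ C and q[V/a] ⊩ C for all V ∈ R(B).
- R(∀xB) consists of the λx.q such that ⊢ λx.q : ∀xB and q[t/x] ⊩ B[t/x] for all t.

As in (2), V ∈ R(A) implies ⊢ V : A. So it suffices to prove the following claim and take Γ empty and σ the identity.

> If Γ ⊢ p : A and θ(a) ∈ R(Bσ) for every (a : B) ∈ Γ, then pσθ ⊩ Aσ.

Use induction on the derivation. By (3), we have ⊢ pσθ : Aσ. Exactly as in Lemma 2, the last rule must be ordinary.

- **Assumption.** This is the condition on θ.
- **∧I, ∨I, ∃I.** Use the induction hypothesis to evaluate the components from left to right. The result lies in R(Aσ).
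- **⇒I, ∀I.** The term is an abstraction of the right type. The remaining condition is the induction hypothesis, with θ extended by a ↦ V or with σ replaced by σₜ.
- **Eliminations.** Use the induction hypothesis to evaluate the major premise and, for ⇒E, then the argument. The resulting values lie in the corresponding sets R, so the whole term has become a redex. Let r be its contractum; it suffices to show r ⊩ Aσ. For ∧E, ⇒E and ∀E, this is the definition of R. For ∨E and ∃E, it is the induction hypothesis for the selected minor premise, with θ extended by the component value and, for ∃E, with σₜ for the witness t. ∎

Thus the control rules are never needed to evaluate a closed proof of a theorem of MQC⁺. This extends to shift and reset what [3] found for Markov's principle.

## 5. Supplement: extensions and Glivenko's theorem

### 5.1. Several delimiters

Ilik [6, §5.3] leaves as future work a version whose annotations contain several Σ-formulas. We formulate it as follows.

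Fix any set 𝒯 of Σ-formulas, open or closed. Annotations are finite sets Δ ⊆ 𝒯, and "plain" means Δ = ∅. The ordinary rules preserve Δ, and their eigenvariables must not be free in Δ. The control rules are

$$
\frac{\Gamma\vdash_{\Delta\cup\{T\}}T}{\Gamma\vdash_\Delta T}\ (T\in\mathcal T)
\qquad\qquad
\frac{\Gamma,A\Rightarrow T\vdash_\Delta T}{\Gamma\vdash_\Delta A}\ (T\in\Delta).
$$

*This system has properties (b) and (c), by the same proof.* The valuation in Lemma 1 falsifies all members of 𝒯 at once. In Lemma 2, a reset still concludes a Σ-formula, and a shift still cannot conclude a plain sequent. The derivations of (a) work for each T ∈ 𝒯 in which x is not free.

One may also add ⊥ with *ex falso*. Treated as an atom, ⊥ is false and is not slashed, so the new case of each lemma is vacuous.

### 5.2. Provable atoms

Lemma 1 fails if we add ⊤ or equality, but the method still works. Take one closed T, and add, under both turnstiles, any closed axioms

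> ∀x₁…∀xₘ(P₁ ⇒ ⋯ ⇒ Pₙ ⇒ Q), with n ≥ 0 and P₁, …, Pₙ, Q atomic.

*Then Theorem 1 still holds.* Declare an atom slashed iff it is a theorem. Facts (1) and (2) are unchanged, and the new axioms are slashed, by ∀E and ⇒E. For the reset case of Lemma 2, it remains to show that T is slashed whenever it is a theorem.

Let M be the classical structure whose elements are the terms and whose true atoms are the provable ones. The axioms hold in M. Under the identity assignment, a Σ-formula is true in M iff it is slashed, since the defining clauses agree.

Suppose that T is a theorem but is false in M. Then shift is classical *reductio* in M, so every rule is sound in M. This makes the theorem T true, a contradiction. Hence T is true in M, and therefore slashed.

### 5.3. Glivenko's theorem

Let classical logic mean minimal logic with the schemas T ⇒ B and ¬¬B ⇒ B, as in [6]. Ilik uses a negative translation to show that *A is classically provable iff ¬¬A is a theorem of MQC⁺*. This also has a direct proof.

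Under the annotated turnstile, each of the two schemas is derivable with one shift. A classical proof of A therefore gives $\neg A\vdash_T A$, and so $\neg A\vdash_T T$. Reset and ⇒I give ⊢ ¬¬A.

Conversely, erase the annotations from a derivation of ¬¬A. Reset becomes repetition, and shift becomes ⇒I followed by double-negation elimination. So ¬¬A, and hence A, is classically provable.
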